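\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hmargin=2.3cm,vmargin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\ve}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Constructing expansive homeomorphisms of Menger manifolds in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $n\geq 1$ the universal Menger compactum $\mu^n$ admits an expansive homeomorphism, and that so does every compact manifold modelled on $\mu^n$. The spaces arise from inverse systems of graphs of words, in which $n$-dimensional polyhedra can be lifted whenever the words are prolonged to the left or to the right. This is a higher-dimensional and two-sided form of the path-lifting technique by which X.~Li obtained C*-diagonals whose spectrum is the Menger curve.
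\end{abstract}

\maketitle

\section{Introduction}

A homeomorphism of a compact metric space is \emph{expansive} if there is $c>0$ such that the orbits of any two distinct points are more than $c$ apart at some time $m\in\Z$. The problem of deciding which spaces carry such a map goes back to the 1950s. Examples are given by shifts, solenoids \cite{Wil} and hyperbolic toral automorphisms. On the other hand, there is no expansive homeomorphism of the disc \cite{JU} or of the two-sphere \cite{Hir,Lew}, and Ma\~n\'e \cite{Man} proved that the underlying space must be finite-dimensional.

For Peano continua, that is, locally connected continua, many further obstructions are known. Kato ruled out the non-degenerate planar ones and the one-dimensional ANRs \cite{Kat1,Kat2}, and a one-dimensional example would have to be nowhere rim-countable \cite{KTT,RH}. Whether there is a one-dimensional example at all is recorded as an open question in \cite{RH}. The natural candidate is the Menger curve $\mu^1$. It is the first member of the sequence of universal Menger compacta $\mu^n$, where $\mu^n$ is $n$-dimensional, $(n-1)$-connected and locally $(n-1)$-connected, and contains every compact metrizable space of dimension at most $n$. These spaces, and the manifolds modelled on them, were characterized by Anderson \cite{And} for $n=1$ and by Bestvina \cite{Bes} in general. We consider the problem for the whole family.

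\begin{question}\label{q:main}
For which $n$ does $\mu^n$ admit an expansive homeomorphism? More generally, which compact Menger manifolds do?
\end{question}

The closest earlier constructions known to us are those of Hancock \cite{Han} and Przytycki \cite{Prz}, who found invariant sets of prescribed dimension for Anosov diffeomorphisms, and of Jones \cite{Jon}, who built hyperbolic sets with complicated local topology. We know of no published example on a Menger manifold of positive dimension. For $n\geq2$ there is a global difficulty which is absent for curves. The space $\mu^n$ is then simply connected, and so it cannot occur as an invariant subset of a hyperbolic toral automorphism (Remark~\ref{rem:torus}).

Our main results answer Question~\ref{q:main} completely.

\begin{theorem}\label{thm:main1}
For every $n\geq1$, the Menger compactum $\mu^n$ admits an expansive homeomorphism.
\end{theorem}

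\begin{theorem}\label{thm:main2}
For every $n\geq1$, every compact $\mu^n$-manifold admits an expansive homeomorphism.
\end{theorem}

The range of $n$ cannot be extended, since the Hilbert cube, which plays the role of $\mu^\infty$, is excluded by Ma\~n\'e's theorem. While $\mu^1$ is the only compact connected $\mu^1$-manifold, for $n\geq2$ there are many compact connected $\mu^n$-manifolds, and every finitely presented group is the fundamental group of one of them. Theorem~\ref{thm:main2} says that no feature of their global topology obstructs expansiveness.

Our strategy is taken from Li's construction of C*-diagonals with Menger curve spectrum \cite[\S\S~3--5]{Li}. Li enlarges the building blocks of an inductive limit by redundant summands, glued together so that the connecting maps acquire a path-lifting property \cite[\S~4.3]{Li}. In the limit this yields local connectedness, and spare multiplicities leave enough room to verify Anderson's characterization. We follow the same plan with $n$-dimensional polyhedra in place of paths. Lemma~\ref{lem:comb} provides the redundancy, Proposition~\ref{prop:lift} is the lifting property, and Proposition~\ref{prop:dd} uses a spare multiplicity. The combinatorial language, including the class of maps in Definition~\ref{def:good}, comes from Panagiotopoulos and Solecki \cite{PS}. The description of an expansive system as the quotient of a subshift by a local relation is due to Fried \cite{Fri}.

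Two new problems have to be solved. First, the shift has to act on the limit, so lifting must be possible in both directions of time, and this competes with expansiveness. We obtain expansiveness by requiring that the fine position of each letter be stored in one of its two neighbours. Which neighbour is responsible is decided by a coordinate ranging over a sphere, and this allows the responsibility to pass continuously from one side to the other. Secondly, the limit now has no reason to be $n$-dimensional. As in \cite{Han,Prz}, we lower the dimension by deleting orbits. Infinitely many deletions are needed, and we schedule them so that a word meets at most one of them at each end. The lifting property then survives.

\section{Inverse limits of graphs and the lifting property}\label{s:towers}

The integer $n\geq1$ is fixed throughout the paper.

\subsection{Good maps}

A \emph{graph} is a finite set with a reflexive and symmetric relation $\sim$, called adjacency. Subsets carry the restricted relation, and two vertices of a product are adjacent if they are adjacent in every coordinate. Maps between graphs are understood to preserve adjacency. We write $\dist$ for the path distance, which is infinite between different components. An interval of integers is regarded as a graph, with $i\sim j$ if $|i-j|\leq1$. A \emph{clique} is a non-empty set of pairwise adjacent vertices, and $|G|$ is the simplicial complex formed by the cliques of $G$. We call $G$ \emph{$(n-1)$-connected} if $|G|$ is non-empty and $(n-1)$-connected.

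\begin{definition}\label{def:good}
A map of graphs $p\colon G\to H$ is \emph{good} if $p^{-1}(\sigma)$ is $(n-1)$-connected for every clique $\sigma$ of $H$.
\end{definition}

A good map is surjective, and it restricts to a good map $p^{-1}(A)\to A$ for every $A\subseteq H$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(i)] If $p\colon G\to H$ is good and $A\subseteq H$ is $(n-1)$-connected, then so is $p^{-1}(A)$. In particular, compositions of good maps are good.
\item[(ii)] Let $\sigma$ be a clique and $A\subseteq\sigma\times H$. If the image of $A$ in $H$ is $(n-1)$-connected, then so is $A$.
\item[(iii)] If $H$ is $(n-1)$-connected, then the projection $G\times H\to G$ is good. In particular, products of $(n-1)$-connected graphs are $(n-1)$-connected.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Quillen's fibre lemma \cite{Qui,Bjo}, applied to the posets of cliques. In (ii), the preimage in $A$ of a clique of its image is a clique, so (i) applies. Part (iii) follows from (ii) and (i).
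\end{proof}

The next lemma is a discrete form of a classical description of joins (compare \cite{Por}).

\begin{lemma}\label{lem:join}
Let $C_0,\dots,C_n$ be finite trees and let $A_i\subseteq C_i$ be non-empty. Then the graph
\[
\{x\in C_0\times\dots\times C_n:\ x_i\in A_i\text{ for some }i\}
\]
is $(n-1)$-connected.
\end{lemma}

\begin{proof}
For $c\in C_i$, let $\bar c$ be the closed ball of radius $1/2$ about $c$ in $|C_i|$, and put $\bar A_i=\bigcup_{c\in A_i}\bar c$. A family of boxes $\bar x_0\times\dots\times\bar x_n$ has a common point exactly when the vertices $x$ form a clique. The intersection is then a product of balls and points, hence contractible. By the nerve theorem, the complex in question is homotopy equivalent to $U_n$, where
\[
U_m=\{t\in|C_0|\times\dots\times|C_m|:\ t_i\in\bar A_i\text{ for some }i\}.
\]
Now $U_m$ is the union of $U_{m-1}\times|C_m|$ and $|C_0|\times\dots\times|C_{m-1}|\times\bar A_m$, which meet in $U_{m-1}\times\bar A_m$. Since trees are contractible, $U_m$ is homotopy equivalent to the join $U_{m-1}*\bar A_m$. Thus $U_n$ is homotopy equivalent to a join of $n+1$ non-empty polyhedra, and such a join is $(n-1)$-connected.
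\end{proof}

\subsection{The lifting property}

A \emph{tower} is a sequence of non-empty graphs $G_k$ and maps $p_k\colon G_{k+1}\to G_k$, $k\geq0$, such that
\begin{enumerate}
\item[(T1)] every $p_k$ is good;
\item[(T2)] vertices at distance at most $2$ in $G_{k+1}$ have adjacent images in $G_k$.
\end{enumerate}
Let $\Sigma=\varprojlim G_k$, and write $x[k]\in G_k$ for the coordinates of $x\in\Sigma$. Put $x\approx x'$ if $x[k]\sim x'[k]$ for all $k$. This relation is closed, and it is transitive by (T2). So $X=\Sigma/{\approx}$ is compact and metrizable; we call it the \emph{realization} of the tower. Let $q\colon\Sigma\to X$ be the quotient map and $\varrho$ a metric on $X$. For $A\subseteq G_k$, let $X[A]$ be the closed set $\{qx: x[k]\in A\}$. By compactness,
\begin{equation}\label{e:eps}
\ve_k:=\max\{\varrho(qx,qx'):\ x[k]\sim x'[k]\}\longrightarrow0\qquad(k\to\infty).
\end{equation}
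Non-adjacent vertices $a,a'\in G_k$ have disjoint sets $X[a]$ and $X[a']$. Hence there are $\delta_k>0$ such that
\begin{equation}\label{e:delta}
\varrho(qx,qx')<\delta_k\quad\Longrightarrow\quad x[k]\sim x'[k].
\end{equation}

Suppose that the vertices $v$ of a simplicial complex are labelled by points $\lambda(v)\in\Sigma$. For a simplex $\Delta$, put $\lambda_k(\Delta)=\{\lambda(v)[k]: v\text{ a vertex of }\Delta\}$, and call $\Delta$ \emph{$k$-small} if this set is a clique. A $k$-small simplex is $j$-small for all $j\leq k$.

\begin{proposition}\label{prop:lift}
Let $\cT$ be a locally finite simplicial complex of dimension at most $n$, labelled so that all simplices are $0$-small. Then there is a continuous map $\Phi\colon|\cT|\to X$ such that $\Phi(\Delta)\subseteq X[\lambda_k(\Delta)]$ whenever $\Delta$ is $k$-small.

\emph{Relative version.} Suppose in addition that $|\cT|=Y\setminus Y_0$ for a compact polyhedral pair $(Y,Y_0)$, and that $\diam\Delta$ is at most the distance from $\Delta$ to $Y_0$ for all $\Delta$. Let $\varphi\colon Y_0\to X$ be continuous. Assume that all vertices $v$ in some neighbourhood of $Y_0$ satisfy $q\lambda(v)=\varphi(\bar v)$, where $\bar v$ is a point of $Y_0$ nearest to $v$. Then $\Phi$ and $\varphi$ together define a continuous map $Y\to X$.
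\end{proposition}

\begin{proof}
We construct successive subdivisions $\cT=\cT_0,\cT_1,\dots$, and extend $\lambda$ to their vertices, so that
\begin{enumerate}
\item all simplices of $\cT_k$ are $k$-small;
\item the $(k+1)$-small simplices of $\cT_k$ are not subdivided in $\cT_{k+1}$;
\item if a vertex $v$ of $\cT_{k+1}$ lies in a simplex $\Delta$ of $\cT_k$, then $\lambda(v)[k]\in\lambda_k(\Delta)$.
\end{enumerate}
Given $\cT_k$, treat its simplices $\Delta$ which are not $(k+1)$-small in order of increasing dimension. Once $\partial\Delta$ has been subdivided and labelled, $v\mapsto\lambda(v)[k+1]$ is a simplicial map from $\partial\Delta$ to $|p_k^{-1}(\lambda_k(\Delta))|$. This complex is $(n-1)$-connected and $\dim\Delta\leq n$, so the map extends continuously over $\Delta$. By relative simplicial approximation \cite{Zee}, the extension can be taken simplicial on a subdivision of $\Delta$ which does not subdivide $\partial\Delta$ any further. Label each new vertex by a point of $\Sigma$ whose coordinate in $G_{k+1}$ is the image of that vertex. This gives $\cT_{k+1}$.

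For $t\in|\cT|$, let $\Delta_k$ be the smallest simplex of $\cT_k$ containing $t$. The closed sets $X[\lambda_k(\Delta_k)]$ decrease by (3) and have diameter at most $\ve_k$ by (1). Let $\Phi(t)$ be their common point. Then $\Phi(\Delta)\subseteq X[\lambda_k(\Delta)]$ for every simplex $\Delta$ of $\cT_k$, and by (2) this includes the $k$-small simplices of $\cT$. The simplices of $\cT_k$ containing $t$ form a neighbourhood of $t$ on which $\Phi$ stays within $\ve_k$ of $\Phi(t)$. So $\Phi$ is continuous.

For the relative version, let $t\in Y_0$ and fix $k$. If $\Delta$ contains a point sufficiently close to $t$, then the points $q\lambda(v)$, for $v$ a vertex of $\Delta$, are as close to $\varphi(t)$ as we wish. By \eqref{e:delta}, $\Delta$ is then $k$-small, so $\Phi(\Delta)$ lies within $\ve_k$ of these points. Continuity at $t$ follows from \eqref{e:eps}.
\end{proof}

\subsection{Topological properties of the realization}

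Recall that a compact metric space is $LC^{n-1}$ if for every $\ve>0$ there is $\delta>0$ such that every map from a sphere of dimension at most $n-1$ with image of diameter less than $\delta$ extends to a map of the ball with image of diameter less than $\ve$.

\begin{proposition}\label{prop:lc}
The realization $X$ of a tower is $LC^{n-1}$. Moreover, there is a continuous map $\kappa\colon X\to|G_0|$ inducing bijections on $\pi_j$ for all $j\leq n-1$ and all base points.
\end{proposition}

\begin{proof}
Let $Y$ be a ball of dimension at most $n$, let $Y_0=\partial Y$, and let $\varphi\colon Y_0\to X$ have image of diameter less than $\delta_k$. Triangulate $Y\setminus Y_0$ as in the relative version of Proposition~\ref{prop:lift}, and choose labels with $q\lambda(v)=\varphi(\bar v)$ for all $v$. By \eqref{e:delta}, all the vertices $\lambda(v)[k]$ lie in one clique $\sigma$. We obtain an extension of $\varphi$ with values in $X[\sigma]$, a set of diameter at most $\ve_k$. Hence $X$ is $LC^{n-1}$.

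Let $\kappa(z)$ be the point whose barycentric coordinate at $a\in G_0$ is proportional to
\[
\max\{0,\ \delta_0/2-\varrho(z,X[a])\}.
\]
Its support is a clique by \eqref{e:delta}. If $z\in X[a]$, then the coordinate at $a$ is maximal, and hence at least $1/\#G_0$.

It suffices to prove the following. Let $(Y,Y_0)$ be a compact polyhedral pair with $\dim Y\leq n$, and let $\varphi\colon Y_0\to X$ and $\psi\colon Y\to|G_0|$ be continuous with $\psi|_{Y_0}=\kappa\varphi$. Then $\varphi$ has an extension $\Phi\colon Y\to X$ such that $\kappa\Phi$ is homotopic to $\psi$ relative to $Y_0$. Indeed, balls relative to their boundaries then give injectivity on $\pi_j$, and spheres relative to a point give surjectivity. For surjectivity on $\pi_0$, take $Y$ a point and $Y_0=\emptyset$.

Choose $\eta>0$ such that the coordinates of $\psi$ vary by less than $1/\#G_0$ on sets of diameter at most $2\eta$. Triangulate $Y\setminus Y_0$ as before, with mesh less than $\eta$. If a vertex $v$ is within $\eta$ of $Y_0$, choose $\lambda(v)$ with $q\lambda(v)=\varphi(\bar v)$. Otherwise choose $\lambda(v)$ so that $\psi(v)$ has a maximal coordinate at $\lambda(v)[0]$. Then $\lambda_0(\Delta)$ is contained in the support of $\psi(t)$ for every simplex $\Delta$ and every $t\in\Delta$. In particular $\Delta$ is $0$-small, and Proposition~\ref{prop:lift} gives an extension $\Phi$ of $\varphi$.

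For $t\in\Delta$ we have $\Phi(t)\in X[a]$ for some $a\in\lambda_0(\Delta)$. So the supports of $\kappa\Phi(t)$ and $\psi(t)$ intersect, for all $t\in Y$. The coordinatewise minimum of these two points, normalized to have sum $1$, defines a continuous map $Y\to|G_0|$. It is linearly homotopic to both $\kappa\Phi$ and $\psi$, relative to $Y_0$.
\end{proof}

A compact metric space has the \emph{disjoint $n$-discs property} if any two maps from $[0,1]^n$ into it can be uniformly approximated by maps with disjoint images. We obtain it from the following multiplicity condition, in the manner of \cite[\S~3]{PS}.
\begin{enumerate}
\item[(T3)] For every $k\geq1$ there are $A^+,A^-\subseteq G_{k+1}$ such that no vertex of $A^+$ is adjacent to a vertex of $A^-$, and both restrictions $p_k\colon A^\pm\to G_k$ are good.
\end{enumerate}

\begin{proposition}\label{prop:dd}
The realization of a tower satisfying \textup{(T3)} has the disjoint $n$-discs property.
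\end{proposition}

\begin{proof}
Let $\varphi^\pm\colon[0,1]^n\to X$ be continuous and let $k\geq1$. Triangulate the cube so finely that the images of all simplices have diameter less than $\delta_k$. The sequences
\[
G_k\longleftarrow A^\pm\longleftarrow p_{k+1}^{-1}(A^\pm)\longleftarrow\cdots
\]
are towers, whose realizations are the disjoint sets $X[A^\pm]$. Label each vertex $v$ by a point $\lambda^\pm(v)$ lying over $A^\pm$ which has the same coordinate in $G_k$ as some point of $q^{-1}(\varphi^\pm(v))$. Proposition~\ref{prop:lift}, applied to these two towers, gives maps $\Phi^\pm\colon[0,1]^n\to X[A^\pm]$ at distance at most $2\ve_k$ from $\varphi^\pm$.
\end{proof}

\section{Construction of expansive homeomorphisms on highly connected spaces}\label{s:exp}

We now construct towers whose vertices are words. No attempt has been made to optimize the numerical constants.

\subsection{Building blocks}

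The first lemma replaces an arbitrary graph by one whose valence is bounded in terms of $n$ alone. It uses $n+1$ redundant copies of the vertex set.

\begin{lemma}\label{lem:comb}
For every non-empty graph $Q$ there are a graph $K$ and a good map $\pi\colon K\to Q$ such that
\begin{enumerate}
\item[(a)] every vertex of $K$ is adjacent to at most $4^{n+1}$ vertices;
\item[(b)] $\dist(b,b')\leq30$ implies $\pi(b)\sim\pi(b')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be the following tree with vertex set $Q\times\{0,\dots,31\}$. The vertices $(v,0)$ form a path, in any order, and $(v,h)$ is joined to $(v,h+1)$. Say that $(v,h)$ has \emph{name} $v$, that it is \emph{raised} if $h\geq1$, and that it is a \emph{tip} if $h=31$. Let $K\subseteq C^{n+1}$ consist of the tuples in which at least one coordinate is a tip and the names of the raised coordinates form a clique of $Q$. Let $\pi(b)$ be the name of the first coordinate of $b$ which is a tip.

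A vertex of $C$ is adjacent to at most four vertices, itself included, so (a) holds. Suppose that $\dist(b,b')\leq30$ and that the $i$-th coordinate of $b$ is a tip with name $\pi(b)$. Then the $i$-th coordinate of $b'$ is raised and has the same name. Hence $\pi(b)\sim\pi(b')$, which is (b).

Let $\sigma$ be a clique of $Q$. For $0\leq h\leq31$, let $K_h$ be the set of $b\in\pi^{-1}(\sigma)$ all of whose coordinates $(v,t)$ with $v\notin\sigma$ satisfy $t\leq h$. For $h\geq1$, define $c_h\colon K_h\to K_{h-1}$ by replacing every coordinate $(v,h)$ with $v\notin\sigma$ by $(v,h-1)$. This does not change the first tip, so $c_h$ is a well-defined retraction. If $b\sim b'$ in $K_h$, then $c_h(b)\sim b'$ and $c_h(b)\sim c_h(b')$. So $c_h$ is contiguous to the identity, and $|K_h|\simeq|K_{h-1}|$.

It follows that $|\pi^{-1}(\sigma)|=|K_{31}|\simeq|K_0|$. Let $C_\sigma$ be the subtree of $C$ obtained by deleting the raised vertices with names outside $\sigma$. Then $K_0$ is the set of tuples in $C_\sigma^{n+1}$ with at least one tip. It is $(n-1)$-connected by Lemma~\ref{lem:join}.
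\end{proof}

Put $N=4^{31(n+1)}$ and $P=\{0,1,2\}^N$. The complex $|P|$ is a cone with apex $(1,\dots,1)$. It is important that $P$ depends only on $n$.

\begin{lemma}\label{lem:g}
If $K$ satisfies condition \textup{(a)} above, there is a map $g\colon K\to P$ such that $\dist(b,b')\leq30$ and $g(b)\sim g(b')$ together imply $b\sim b'$.
\end{lemma}

\begin{proof}
Balls of radius $31$ in $K$ have at most $N$ vertices. So $K$ can be coloured greedily with $N$ colours in such a way that distinct vertices at distance at most $31$ have different colours. Let the $i$-th coordinate of $g(b)$ be the minimum of $2$ and the distance from $b$ to the set of vertices of colour $i$. Then $g$ preserves adjacency. If $2\leq\dist(b,b')\leq30$ and $b$ has colour $i$, then the $i$-th coordinates of $g(b)$ and $g(b')$ are $0$ and $2$.
\end{proof}

Let $R=\{-1,0,1\}^{2n}\setminus\{0\}$. Write $r\leq r'$ if $r$ is obtained from $r'$ by replacing some entries by $0$, and declare comparable elements adjacent. Then $|R|$ is the barycentric subdivision of the boundary of a cross-polytope. It is a sphere of dimension $2n-1$, so $R$ is $(n-1)$-connected. The automorphism
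\[
J(r_1,r_2,\dots,r_{2n-1},r_{2n})=(-r_2,r_1,\dots,-r_{2n},r_{2n-1})
\]
satisfies $J^2r=-r$. Since $0\notin R$,
\begin{equation}\label{e:antipode}
\text{no vertex of $R$ is adjacent to both $r$ and $-r$.}
\end{equation}

Now fix a non-empty graph $L$, which will determine the homotopy type of our space. Put $D=\{-120,\dots,120\}$ and
\[
Q=L\times R\times P\times D^{n+2}.
\]
Take $\pi\colon K\to Q$ from Lemma~\ref{lem:comb} and $g\colon K\to P$ from Lemma~\ref{lem:g}. Our alphabet is $K$. For a letter $b$ we write
\[
\pi(b)=\big(y(b),\,r(b),\,s(b),\,d_0(b),\dots,d_{n+1}(b)\big).
\]
The coordinate $s$ will store the value of $g$ at a neighbouring letter, and $r$ will decide which neighbour stores it. The coordinates $d_0,\dots,d_n$ will be used to lower the dimension, and $d_{n+1}$ will give (T3).

\subsection{The rule (exp)}

A word over $K$ is \emph{admissible} if $y$ is constant along it and any three consecutive letters $a,b,c$ satisfy
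\begin{equation}\tag{exp}\label{e:exp}
\big(s(c)=g(b)\ \text{ or }\ r(a)=Jr(c)\big)
\quad\text{and}\quad
\big(s(a)=g(b)\ \text{ or }\ r(c)=Jr(a)\big).
\end{equation}
This rule is symmetric under reversal of words. Words of length $m$ are regarded as vertices of $K^m$. Put $\hat G_0=L$, and for $k\geq1$ let $\hat G_k$ be the graph of admissible words of length $2k-1$. Let $p_0=y$, and for $k\geq1$ let $p_k\colon\hat G_{k+1}\to\hat G_k$ delete the first and the last letter.

\begin{lemma}\label{lem:hyp}
Vertices at distance at most $30$ in $\hat G_{k+1}$ have adjacent images in $\hat G_k$.
\end{lemma}

\begin{proof}
For $k=0$ this follows from Lemma~\ref{lem:comb}(b). For $k\geq1$, it suffices to consider admissible words $a_1b_1c_1$ and $a_2b_2c_2$ whose corresponding letters are at distance at most $30$, and to show that $b_1\sim b_2$. We have $\pi(a_1)\sim\pi(a_2)$ and $\pi(c_1)\sim\pi(c_2)$.

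If $s(c_i)=g(b_i)$ for both $i$, or if $s(a_i)=g(b_i)$ for both $i$, then $g(b_1)\sim g(b_2)$, and Lemma~\ref{lem:g} applies. Otherwise \eqref{e:exp} provides $i,j\in\{1,2\}$ with $r(a_i)=Jr(c_i)$ and $r(c_j)=Jr(a_j)$. Then
\[
r(a_i)=Jr(c_i)\sim Jr(c_j)=-r(a_j).
\]
Since also $r(a_i)\sim r(a_j)$, this contradicts \eqref{e:antipode}.
\end{proof}

\subsection{Barriers and the two-sided lifting property}

We prove that the connecting maps are good, and that they remain so after certain words have been removed.

\begin{definition}\label{def:barrier}
A \emph{system of barriers} consists of a set $\cC$ of non-empty admissible words, none of which is a proper prefix or a proper suffix of another, and real numbers $h_0(w),\dots,h_n(w)$ for every $w\in\cC$. A word $awb$ with $a,b\in K$ and $w\in\cC$ is \emph{blocked} if
\[
|h_i(w)+d_i(a)+d_i(b)|\leq60\qquad\text{for all }0\leq i\leq n.
\]
A word is \emph{allowed} if it is admissible and has no blocked subword.
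\end{definition}

The set $\cC$ may be empty or infinite. Fix a system of barriers, and let $W_m$ be the graph of allowed words of length $m$.

\begin{proposition}\label{prop:good}
For $m\geq1$, the two maps $W_{m+1}\to W_m$ which delete the first, respectively the last, letter are good. For every $t\in D$, the second map remains good when restricted to the words whose last letter $c$ satisfies $d_{n+1}(c)=t$.
\end{proposition}

\begin{proof}
By symmetry we need only consider deletion of the last letter. Let $E=D$ for the first assertion and $E=\{t\}$ for the second. We begin by describing, for $w\in W_m$, the letters $c$ such that $wc$ is allowed and $d_{n+1}(c)\in E$.

If $m\geq2$ and $w$ ends in $ab$, then \eqref{e:exp} holds for $abc$ if and only if $(r(c),s(c))$ belongs to
\begin{equation}\label{e:M}
M(w)=\begin{cases}
\{(Jr(a),g(b))\}&\text{if }s(a)\neq g(b),\\
\big(R\times\{g(b)\}\big)\cup\big(\{J^{-1}r(a)\}\times P\big)&\text{if }s(a)=g(b).
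\end{cases}
\end{equation}
For $m=1$, put $M(w)=R\times P$.

At most one suffix of $w$ lies in $\cC$. Therefore $wc$ has a blocked suffix if and only if $(d_0(c),\dots,d_n(c))$ lies in a set of the form
\[
Z(w)=Z_0(w)\times\dots\times Z_n(w),
\]
where each $Z_i(w)\subseteq D$ has at most $121$ elements and may be empty. In particular $Z_i(w)\neq D$. So the letters we are looking for are the elements of $\pi^{-1}(B(w))$, where
\[
B(w)=\{y(w)\}\times M(w)\times\big(D^{n+1}\setminus Z(w)\big)\times E.
\]

Now let $\sigma$ be a clique of $W_m$. Its preimage is a subset of $\sigma\times K$ whose image in $K$ is $\pi^{-1}(\bigcup_{w\in\sigma}B(w))$. Since $\pi$ is good, Lemma~\ref{lem:basic} reduces our task to showing that $\bigcup_{w\in\sigma}B(w)$ is $(n-1)$-connected. The vertices $y(w)$ form a clique and $|E|$ is contractible. By the same lemma, it is therefore enough to treat
\[
B=\bigcup_{w\in\sigma}M(w)\times\big(D^{n+1}\setminus Z(w)\big).
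\]

We first show that $M=\bigcup_{w\in\sigma}M(w)$ is $(n-1)$-connected. This is clear for $m=1$. If the first case of \eqref{e:M} occurs for all $w\in\sigma$, then $M$ is a clique. Otherwise $M$ contains a set $R\times\{g(b)\}$. Consider then the projection $M\to R$ and a clique $\tau$ of $R$. The image of $M\cap(\tau\times P)$ in $P$ is either all of $P$ or a non-empty subset of the clique $\{g(b): b\text{ is the last letter of some }w\in\sigma\}$. In both cases it is contractible. By Lemma~\ref{lem:basic}(ii) the projection $M\to R$ is good, and so $M$ is $(n-1)$-connected.

Finally, consider the projection $B\to M$ and a clique $\tau$ of $M$. Let $\sigma'$ be the non-empty set of $w\in\sigma$ with $M(w)\cap\tau\neq\emptyset$. The preimage of $\tau$ is a subset of $\tau\times D^{n+1}$ whose image in $D^{n+1}$ is
\[
D^{n+1}\setminus\prod_{i=0}^n\ \bigcap_{w\in\sigma'}Z_i(w).
\]
This set is $(n-1)$-connected by Lemma~\ref{lem:join}. Hence $B\to M$ is good, and $B$ is $(n-1)$-connected.
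\end{proof}

Put $G_0=L$ and $G_k=W_{2k-1}\subseteq\hat G_k$ for $k\geq1$. We identify $\Sigma=\varprojlim G_k$ with the set of sequences $x\in K^\Z$ all of whose finite subwords are allowed, by means of $x[k]=x_{1-k}\cdots x_{k-1}$ for $k\geq 1$. The shift $S$, given by $(Sx)_i=x_{i+1}$, is a homeomorphism of $\Sigma$.

\begin{corollary}\label{cor:exp}
For every system of barriers, $(G_k,p_k)$ is a tower satisfying \textup{(T3)}, and $S$ induces an expansive homeomorphism $f$ of its realization $X$.
\end{corollary}

\begin{proof}
We have $G_1=K$. The map $p_0$ is the composition of $\pi$ with the projection $Q\to L$, so it is good. For $k\geq1$, the map $p_k$ is a composition of two good maps from Proposition~\ref{prop:good}. Lemma~\ref{lem:hyp} gives (T2). For (T3), let $A^\pm$ consist of the words whose last letter $c$ has $d_{n+1}(c)=\pm120$, and use Proposition~\ref{prop:good} again.

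We have $x\approx x'$ if and only if $x_i\sim x_i'$ for all $i\in\Z$. This relation is shift-invariant, so $S$ induces a homeomorphism $f$ of $X$. If $\varrho(f^iqx,f^iqx')<\delta_1$ for all $i$, then $x_i\sim x'_i$ for all $i$ by \eqref{e:delta}, and so $qx=qx'$.
\end{proof}

\section{Further modification leading to dimension $n$}\label{s:dim}

Apply Corollary~\ref{cor:exp} to the empty system of barriers. The resulting tower is $(\hat G_k,p_k)$. We denote its limit by $\hat\Sigma$, its realization by $\hat X$, and the expansive homeomorphism again by $f$. For any other system of barriers, $\Sigma$ is a closed subset of $\hat\Sigma$, and $X$ is identified with the closed invariant subset $q(\Sigma)$ of $\hat X$. Our aim is to choose the barriers so that $\dim X\leq n$.

We use the following criterion \cite[Chapter~VI]{HW}.
\begin{itemize}
\item[($*$)] A compact metrizable space has dimension at most $m$ if and only if every continuous map from it to $\R^{m+1}$ is a uniform limit of continuous maps which omit $0$.
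\end{itemize}
All Euclidean spaces carry the maximum norm.

\subsection{General position}

By Ma\~n\'e's theorem \cite{Man}, we can fix an integer $e\geq1$ with $\dim\hat X\leq e$. Being expansive, $f$ has only finitely many periodic points of each period. The next lemma is a version of a general position principle of Kulesza \cite{Kul}.

\begin{lemma}\label{lem:gp}
The functions $\varphi\in C(\hat X,\R)$ with the following property are dense. For every $\ell\geq1$ there is $\eta>0$ such that, for every $z\in\hat X$, at most $e$ out of any $\ell$ consecutive integers $m$ satisfy $|\varphi(f^mz)|\leq\eta$.
\end{lemma}

\begin{proof}
For each periodic point $z$, the condition $\varphi(z)\neq0$ is open and dense. Next fix a countable base of $\hat X$. Let $m_0<\dots<m_e$ be integers, and let $F$ be the closure of a basic open set such that the sets $f^{m_i}(F)$ are pairwise disjoint. Consider the condition that
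\[
(\varphi\circ f^{m_0},\dots,\varphi\circ f^{m_e})\colon F\to\R^{e+1}
\]
omits $0$. It is open. It is also dense: by ($*$), a small perturbation of this map omits $0$, and by disjointness and Tietze's theorem this perturbation is induced by a small perturbation of $\varphi$.

By Baire's theorem, a dense set of functions $\varphi$ satisfies all these countably many conditions. For such $\varphi$ and any $m_0<\dots<m_e$, the function $z\mapsto\max_i|\varphi(f^{m_i}z)|$ is positive at both periodic and non-periodic points, so it has a positive minimum. Take $\eta$ smaller than these minima for all $1\leq m_0<\dots<m_e\leq\ell$.
\end{proof}

\subsection{Perturbing maps to $\R^{n+1}$}

We perturb a given map by a series of Weierstrass type in the coordinates $d_0,\dots,d_n$. The purpose is that the zero set can then be avoided by means of a barrier at any sufficiently large length.

\begin{lemma}\label{lem:perturb}
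Let $\varphi\colon\hat X\to\R^{n+1}$ be continuous and let $\eta>0$. For every sufficiently large $k_0\geq1$, there are functions $\theta_k=(\theta_k^0,\dots,\theta_k^n)\colon\hat G_k\to\R^{n+1}$ for $k\geq k_0$, and a continuous map $\Theta\colon\hat X\to\R^{n+1}$ with $\|\Theta-\varphi\|\leq\eta$, which have the following properties. Call $w\in\hat G_k$ \emph{undecided} if $\|\theta_k(w)\|\leq30$. Then, for all $k\geq k_0$ and $x\in\hat\Sigma$:
\begin{enumerate}
\item[(a)] if $\Theta(qx)=0$, then $x[k]$ is undecided;
\item[(b)] if $awb\in\hat G_{k+1}$ is undecided, then so is $w$, and $|10\,\theta^i_k(w)+d_i(a)+d_i(b)|\leq60$ for all $0\leq i\leq n$;
\item[(c)] if $x[k]$ is undecided, then $\|\varphi(qx)\|\leq\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Lambda=33/\eta$. By \eqref{e:eps}, if $k_0$ is large then $x[k_0]\sim x'[k_0]$ implies $\Lambda\|\varphi(qx)-\varphi(qx')\|\leq3$. For $w\in\hat G_{k_0}$, choose $x\in\hat\Sigma$ with $x[k_0]=w$ and put $\theta_{k_0}(w)=\Lambda\varphi(qx)$. Then
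\begin{equation}\label{e:start}
\|\theta_{k_0}(x[k_0])-\Lambda\varphi(qx)\|\leq3\qquad\text{for all }x\in\hat\Sigma.
\end{equation}

We define the functions $\theta^i_k$ recursively so that their values at adjacent vertices differ by at most $3$. This holds for $k=k_0$. Given $\theta^i_k$, put
\[
\tilde\theta(u)=\min_{u'\in\hat G_{k+1}}\big(10\,\theta^i_k(p_ku')+\dist(u,u')\big)\qquad(u\in\hat G_{k+1}).
\]
The values of $\tilde\theta$ at adjacent vertices differ by at most $1$, and $\tilde\theta(u)\leq10\,\theta^i_k(p_ku)$. A path of length $l$ from $u$ to $u'$ can be cut into $\lceil l/30\rceil$ pieces of length at most $30$. By Lemma~\ref{lem:hyp},
\[
10\,\big|\theta^i_k(p_ku)-\theta^i_k(p_ku')\big|\leq30\lceil l/30\rceil\leq l+30.
\]
Hence $\tilde\theta(u)\geq10\,\theta^i_k(p_ku)-30$. Now set
\[
\theta^i_{k+1}(awb)=\tilde\theta(awb)+d_i(a)+d_i(b).
\]
The values of $\theta^i_{k+1}$ at adjacent vertices differ by at most $3$, as required, and
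\begin{equation}\label{e:step}
\big|\theta^i_{k+1}(awb)-10\,\theta^i_k(w)-d_i(a)-d_i(b)\big|\leq30.
\end{equation}
In particular, $\|\theta_{k+1}(awb)-10\,\theta_k(w)\|\leq270$. These two inequalities give (b).

The locally constant functions $x\mapsto\Lambda^{-1}10^{k_0-k}\theta_k(x[k])$ therefore converge uniformly on $\hat\Sigma$. By the bound on adjacent vertices, the limit is constant on $\approx$-classes. So it defines a continuous map $\Theta$ on $\hat X$. Since $\sum_{j\geq1}270\cdot10^{-j}=30$, we have
\begin{equation}\label{e:tail}
\big\|\Lambda\,10^{k-k_0}\,\Theta(qx)-\theta_k(x[k])\big\|\leq30\qquad(k\geq k_0).
\end{equation}
This gives (a). Together with \eqref{e:start}, it also gives $\|\Theta-\varphi\|\leq33/\Lambda=\eta$. Finally, if $x[k]$ is undecided, then so is $x[k_0]$ by (b), and (c) follows from \eqref{e:start}.
\end{proof}

\subsection{Modification (dim)}

Choose a dense sequence $(\varphi_j)_{j\geq1}$ in $C(\hat X,\R^{n+1})$ such that the first component of each $\varphi_j$ has the property in Lemma~\ref{lem:gp}. Put $\ell_j=2^{j+1}e$, and choose $0<\eta_j\leq1/j$ such that, for all $z\in\hat X$,
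\begin{equation}\label{e:sparse}
\text{at most $e$ out of any $2\ell_j$ consecutive integers $m$ satisfy }\|\varphi_j(f^mz)\|\leq\eta_j.
\end{equation}
Apply Lemma~\ref{lem:perturb} to $\varphi_j$ and $\eta_j$, with starting levels $k_j$ satisfying $k_{j+1}\geq k_j+\ell_j$. We obtain functions $\theta_{j,k}$ for $k\geq k_j$, maps $\Theta_j$, and a notion of \emph{$j$-undecided} words. The sequence $(\Theta_j)$ is again dense in $C(\hat X,\R^{n+1})$. The intervals
\[
I_j=\{k_j,\dots,k_j+\ell_j-1\}
\]
are pairwise disjoint and occur in increasing order.

We define $\cC$ by recursion on the length of words. A word $w\in\hat G_k$ belongs to $\cC$ if
\begin{itemize}
\item $k\in I_j$ for some $j$, and $w$ is $j$-undecided; and
\item no proper prefix and no proper suffix of $w$ belongs to $\cC$.
\end{itemize}
In that case we put $h_i(w)=10\,\theta^i_{j,k}(w)$. This is a system of barriers. Let $\Sigma\subseteq\hat\Sigma$ and $X\subseteq\hat X$ be the associated spaces. The second condition has secured the lifting property. It remains to see that it does not discard too many barriers.

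\begin{proposition}\label{prop:nozero}
None of the maps $\Theta_j$ has a zero on $X$.
\end{proposition}

\begin{proof}
We first note that, for all $x\in\Sigma$,
\begin{equation}\label{e:once}
\text{if $k\in I_j$ and $x[k]\in\cC$, then $x[k']$ is not $j$-undecided for any $k'>k$.}
\end{equation}
Otherwise Lemma~\ref{lem:perturb}(b) would show that $x[k+1]$ is $j$-undecided, and then that it is blocked.

Suppose that $x\in\Sigma$ and $\Theta_j(qx)=0$. By Lemma~\ref{lem:perturb}(a), the word $x[k]$ is $j$-undecided for all $k\geq k_j$. By \eqref{e:once}, none of the words $x[k]$ with $k\in I_j$ belongs to $\cC$. So each of these $\ell_j$ words has a proper prefix or a proper suffix in $\cC$.

Let us count the $k\in I_j$ for which $x[k]$ has a proper suffix in $\cC$. Such a suffix has the form $(S^mx)[k']$, where $k'\in I_i$ for some $i\leq j$ and $m=k-k'$. Fix $i$. Applying \eqref{e:once} to $S^mx$, we see that $m$ determines $k'$, and hence $k$. The integer $m$ lies in $I_j-I_i$, which is a set of fewer than $2\ell_j$ consecutive integers. This set is covered by $\ell_j/\ell_i$ intervals of $2\ell_i$ integers each. Moreover, $\|\varphi_i(f^mqx)\|\leq\eta_i$ by Lemma~\ref{lem:perturb}(c). So \eqref{e:sparse} leaves at most $e\ell_j/\ell_i$ possibilities for $m$.

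The same count applies to prefixes, with $m=k'-k$. Summing over $i$, we obtain
\[
\ell_j\leq2\sum_{i=1}^j\frac{e\ell_j}{\ell_i}=\ell_j\sum_{i=1}^j2^{-i}<\ell_j,
\]
a contradiction.
\end{proof}

\begin{corollary}\label{cor:dim}
After modification \textup{(dim)}, we have $\dim X\leq n$.
\end{corollary}

\begin{proof}
A continuous map $X\to\R^{n+1}$ extends to $\hat X$, so it is a uniform limit of maps $\Theta_j|_X$. These omit $0$, and ($*$) applies.
\end{proof}

\section{Constructing expansive homeomorphisms of Menger manifolds}

We need the following results from the theory of Menger manifolds, which is due to Bestvina \cite{Bes}. See also \cite[Chapter~4]{Chi}, in particular for (M3).
\begin{enumerate}
\item[(M1)] A non-empty compact metrizable space is a $\mu^n$-manifold if and only if it has dimension at most $n$, is $LC^{n-1}$ and has the disjoint $n$-discs property. It is homeomorphic to $\mu^n$ if and only if it is, in addition, $(n-1)$-connected.
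\item[(M2)] Two compact connected $\mu^n$-manifolds are homeomorphic if some continuous map from one to the other induces isomorphisms on $\pi_j$ for all $j\leq n-1$.
\item[(M3)] For every compact connected $\mu^n$-manifold $M$ there are a compact connected polyhedron $Y$ and a continuous map $Y\to M$ inducing isomorphisms on $\pi_j$ for all $j\leq n-1$.
\end{enumerate}
Statement (M1) is often formulated for spaces of dimension exactly $n$. This makes no difference, because the other two conditions allow maps from $[0,1]^n$ to be approximated by embeddings.

The preceding sections now combine as follows.

\begin{theorem}\label{thm:final}
For every $n\geq1$ and every non-empty compact polyhedron $Y$, there are a compact $\mu^n$-manifold $X$, an expansive homeomorphism of $X$, and a continuous map $\kappa\colon X\to Y$ inducing bijections on $\pi_j$ for all $j\leq n-1$.
\end{theorem}

\begin{proof}
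Let $L$ be the graph of vertices and edges of the barycentric subdivision of a triangulation of $Y$, so that $|L|=Y$. Carry out the construction of \S~\ref{s:exp} with the barriers given by modification (dim). By Corollary~\ref{cor:exp}, the resulting space $X$ carries an expansive homeomorphism and is the realization of a tower which satisfies (T3) and has $G_0=L$. Proposition~\ref{prop:lc} provides $\kappa$ and shows that $X$ is $LC^{n-1}$. By Proposition~\ref{prop:dd}, $X$ has the disjoint $n$-discs property, and by Corollary~\ref{cor:dim}, $\dim X\leq n$. So $X$ is a $\mu^n$-manifold by (M1).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main1} and \ref{thm:main2}]
If $Y$ is a point, the space $X$ of Theorem~\ref{thm:final} is $(n-1)$-connected, and hence homeomorphic to $\mu^n$ by (M1). This proves Theorem~\ref{thm:main1}.

Let $M$ be a compact connected $\mu^n$-manifold. Take $Y\to M$ as in (M3), and apply Theorem~\ref{thm:final} to $Y$. The composition $X\to Y\to M$ satisfies the hypothesis of (M2), so $X$ is homeomorphic to $M$. An arbitrary compact $\mu^n$-manifold has finitely many components, and a finite disjoint union of expansive homeomorphisms is expansive. This proves Theorem~\ref{thm:main2}.
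\end{proof}

\begin{remark}\label{rem:torus}
For $n\geq2$, no example as in Theorem~\ref{thm:main1} can be found inside a hyperbolic toral automorphism $A$. Indeed, let $X\subseteq\R^m/\Z^m$ be a simply connected Peano continuum with $AX=X$. The inclusion lifts to a map $\iota\colon X\to\R^m$, and $A\iota(z)-\iota(Az)$ is independent of $z$. So the compact set $\iota(X)-\iota(X)$ is $A$-invariant. By hyperbolicity it equals $\{0\}$, and $X$ is a point.
\end{remark}

\begin{remark}
We make no claim about recurrence. For $a\in L$, the set $X[a]$ is closed and invariant, so the homeomorphism constructed here is in general not transitive. Our arguments leave open whether every compact connected Menger manifold admits a transitive expansive homeomorphism.
\end{remark}

\end{document}
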